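\documentclass[12pt]{amsart}
\usepackage{mathrsfs, amssymb}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\s}{\operatorname{s}}
\newcommand{\tw}{\operatorname{t}}
\newcommand{\A}{\operatorname{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lin}{\text{---}}

\newtheorem{mtheorem}[equation]{}
\newtheorem{stheorem}{}[equation]
\theoremstyle{definition}
\newtheorem{mdefinition}[equation]{}

\title{Non-Du Val points on del Pezzo surfaces}
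\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\begin{mdefinition}
A \emph{del Pezzo surface} is a normal complex projective surface $X$ such that $-K_X$ is $\QQ$-Cartier and ample. Let $\s(X)$ be the number of its singular points that are not Du Val. Building on \cite{Manetti} and \cite{HP}, Prokhorov \cite[Th.~1.2]{Pro15} proved the following. If $X$ has quotient singularities and a $\QQ$-Gorenstein smoothing, then $\s(X)\le\rho(X)+2$; equality forces $X$ to be toric; and $\s(X)=\rho(X)+1$ forces a $\CC^*$-action. His proof uses the smoothing to find a log canonical member of $|-K_X|$. For a general del Pezzo surface this linear system may be empty.

We show that the inequality holds without smoothability, and in a stronger form. Recall that $H^1(X,T_X)$ is the space of locally trivial first order deformations of $X$.
\end{mdefinition}

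\begin{mtheorem}{\bf Theorem.}\label{main}
For every del Pezzo surface $X$ with quotient singularities the following assertions hold.
\begin{enumerate}
\item[(i)] $\s(X)+h^1(X,T_X)\le\rho(X)+2$.
\item[(ii)] $\s(X)=\rho(X)+2$ if and only if $X$ has an effective $\CC^*$-action such that each isolated fixed point is a non-Du Val singularity and each curve of fixed points contains exactly two non-Du Val singularities.
\item[(iii)] If $\s(X)=\rho(X)+1$, then either $X$ has an effective $\CC^*$-action, or $H^1(X,T_X)=0$ and $\Aut^0(X)$ is unipotent of dimension $h^0(X,-K_X)$.
\end{enumerate}
\end{mtheorem}

The value $\rho(X)+2$ is attained for every Picard number. The surfaces in (ii) need not be toric, and the second alternative in (iii) does occur (Section~\ref{sec-ex}). The inequality $\s(X)\le\rho(X)+2$ extends to all surfaces of Fano type (Corollary~\ref{cor-FT}).

The hypothesis on singularities can be removed as well. A del Pezzo surface has at most one singular point $P$ that is not a quotient singularity. Let $\tw(P)$ be the number of twigs in its resolution graph, where a twig consisting of a single $(-2)$-curve is counted as $1/2$ (see \ref{twigs}).

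\begin{mtheorem}{\bf Theorem.}\label{main2}
Let $X$ be a del Pezzo surface with a singular point $P$ that is not a quotient singularity.
\begin{enumerate}
\item[(i)] $\s(X)\le\rho(X)+\max\{2,\tw(P)\}$.
\item[(ii)] If $X$ is log canonical, then $\s(X)\le\rho(X)+2$, unless $X$ is one of the surfaces $X_{3,n}$, $n\ge3$, of Example~\textup{\ref{ex-cones}}. These have $\rho=1$ and $\s=4$.
\item[(iii)] If $X$ is log canonical and has a $\QQ$-Gorenstein smoothing, then $\s(X)=1$.
\end{enumerate}
\end{mtheorem}

Equality in (i) occurs for each integer value $\tw(P)\ge3$. By (iii), all three assertions of Prokhorov's theorem remain true for log canonical degenerations. For arbitrary normal degenerations his inequality fails (Example~\ref{ex-deg}); we do not determine the best bound in that class.

\begin{mdefinition}
Earlier results without smoothability concern the total number of singular points. For quotient singularities this number is at most $4$ if $\rho(X)=1$ \cite{Belousov} and at most $2\rho(X)+2$ in general; for log canonical singularities it is at most $2\rho(X)+7$ \cite{LX}. Bounds are also known for $\CC^*$-surfaces \cite[\S9]{HHS}, and the bound $\rho(X)+2$ is known for surfaces of cluster type, which have a $1$-complement by definition \cite[Lemma~2.6]{MZ}. Moraga and Z\'u\~niga \cite{MZ} show that smoothable del Pezzo surfaces with quotient singularities are of cluster type outside a bounded family. For $\rho(X)=1$, Theorem~\ref{main2}(iii) is part of \cite[Th.~1.1]{Pro19}.

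Our proof of Theorem~\ref{main} does not use complements. We express $\rho(X)+2-\s(X)$ as $\chi(\OOO_X)-\chi(T_X)+\chi(-K_X)$, and then bound $\dim\Aut(X)$ in terms of $h^0(-K_X)$. A local counterpart of this alternating sum was studied by Wahl \cite{Wahl} in connection with Milnor and Tjurina numbers. Theorem~\ref{main2} is proved by running a minimal model program on a dlt modification, in the spirit of \cite{KeM} and \cite{Pro19}.
\end{mdefinition}

\section{Preliminaries}

\begin{mdefinition}
All surfaces are normal and defined over $\CC$. Terminology for singularities of pairs is that of \cite{KM}. We write $T_X$ for the dual of $\Omega^1_X$, $e(X)$ for the topological Euler number, and $\|E\|$ for the number of components of a reduced divisor $E$. A quotient singularity $P$ is a germ $\CC^2/G_P$, where $G_P\subset\operatorname{GL}_2(\CC)$ is finite and has no reflections. Its \emph{order} is $|G_P|$. It is Du Val (or smooth) exactly when $G_P\subset\operatorname{SL}_2(\CC)$, so non-Du Val points have order at least $3$.

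A del Pezzo surface $X$ with quotient singularities is rational, so $e(X)=\rho(X)+2$. The group $\Aut(X)$ is linear algebraic, with Lie algebra $H^0(X,T_X)$. We use without comment that an action of a connected group descends along any contraction.

\begin{stheorem}{\bf Lemma.}\label{lem-rho}
Let $X$ be a del Pezzo surface, and let $Y\to X$ be a birational morphism from a $\QQ$-factorial projective surface with $l$ exceptional curves. Then $\rho(Y)=\rho(X)+l$.
\end{stheorem}

\begin{proof}
We may assume that $Y$ is smooth. A divisor class orthogonal to all exceptional curves comes from $H^2(X,\QQ)$. Since $h^2(\OOO_X)=h^0(K_X)=0$, the map $\Pic(X)\to H^2(X,\ZZ)$ is onto.
\end{proof}
\end{mdefinition}

\begin{mdefinition}{\bf Adjunction \cite[Ch.~16, 17]{Utah}.}\label{adj}
Let $Y$ be a projective surface with rational singularities, $C\subset Y$ an irreducible curve, and $E$ a reduced divisor (possibly zero) not containing $C$. On the normalization $C^\nu$ there is an effective $\QQ$-divisor $\Diff_C(E)$ with
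\[
(K_Y+E+C)\cdot C=\deg K_{C^\nu}+\deg\Diff_C(E).
\]
Suppose that $(Y,E+C)$ is plt at $Q\in C$. Then $Q\notin E$ and the germ of $(Y,C)$ is $(\CC^2,\text{axis})/\muu_r$. In this case $K_Y+C$ has index $r$ at $Q$, and $Q$ contributes $1-1/r$ to the degree of the different. Any other point of $C$ contributes at least $1$.

If $(Y,E)$ is dlt, then the components of $E$ are smooth, they meet transversally at smooth points of $Y$, and the pair is plt elsewhere.

\begin{stheorem}{\bf Lemma.}\label{lem-adj}
Assume that $(K_Y+E+C)\cdot C<0$.
\begin{enumerate}
\item[(i)] There are at most three singular points of $Y$ on $C$. If there are three, one of them is of type $\A_1$.
\item[(ii)] If $C$ meets $E$, then $C\cap E$ is one point, and $C\setminus E$ contains at most one singular point $Q$ of $Y$. The pair $(Y,C)$ is plt at $Q$, and $(K_Y+E+C)\cdot C\ge-1/r$, where $r$ is the order of $Q$.
\end{enumerate}
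\end{stheorem}

\begin{proof}
The different has degree less than $2$. Every singular point of $Y$ on $C$ contributes at least $1/2$, and at least $2/3$ unless it is of type $\A_1$. Every non-plt point, in particular every point of $C\cap E$, contributes at least $1$.
\end{proof}
\end{mdefinition}

\begin{mtheorem}{\bf Theorem \cite[9.2]{KeM}.}\label{BMY}
Let $(Z,E)$ be a projective dlt surface with $E$ reduced, $\rho(Z)=1$, and $-(K_Z+E)$ ample. Then
\[
\sum_{Q\in Z\setminus E}\bigl(1-1/|G_Q|\bigr)\le e(Z)-e(E).
\]
\end{mtheorem}

\begin{mdefinition}{\bf Twigs.}\label{twigs}
Let $P$ be a surface singularity that is not a quotient singularity. Take the minimal resolution among those whose exceptional divisor has simple normal crossings. A \emph{twig} is a maximal chain $A_1,\dots,A_r$ of smooth rational exceptional curves such that $A_1$ meets the other exceptional curves in one point and each of $A_2,\dots,A_r$ meets them in two points. Since $P$ is not a cyclic quotient, the twigs are disjoint. By minimality $A_i^2\le-2$, so a twig contracts to a cyclic quotient singularity. Its order is called the order of the twig. We give a twig weight $1/2$ if its order is $2$, and weight $1$ otherwise. Then $\tw(P)$ is the sum of the weights.
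\end{mdefinition}

\begin{mdefinition}{\bf Log canonical singularities and smoothings.}\label{lc}
A log canonical singularity $P$ that is not a quotient singularity is one of the following \cite[Th.~4.7]{KM}:
\begin{enumerate}
\item[(a)] a simple elliptic or cusp singularity; there are no twigs;
\item[(b)] a chain of rational curves with four twigs of order $2$, two at each end;
\item[(c)] one rational curve with three twigs, of orders $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$.
\end{enumerate}
In cases (b) and (c) the canonical divisor is not Cartier. Note that $\tw(P)<3$ except in the case $(3,3,3)$, where $\tw(P)=3$.

A \emph{$\QQ$-Gorenstein smoothing} is a smoothing over a curve germ whose total space has $\QQ$-Cartier canonical divisor. Quotient singularities that have one are called \emph{T-singularities}. They are the Du Val points and the points $\frac1{dn^2}(1,dna-1)$ with $0<a<n$ coprime \cite[Prop.~3.10]{KSB}. If a singularity of type (b) or (c) has a $\QQ$-Gorenstein smoothing, then each of its twigs is a single curve \cite[Th.~1.2]{Pro19}.
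\end{mdefinition}

\section{Riemann--Roch for the tangent sheaf}

\begin{mtheorem}{\bf Proposition.}\label{prop-RR}
For a projective surface $X$ with quotient singularities,
\[
\chi(\OOO_X)-\chi(T_X)+\chi(\OOO_X(-K_X))=e(X)-\s(X).
\]
\end{mtheorem}

\begin{proof}
Let $\mathscr F$ be the sheaf of sections of an orbifold vector bundle whose fiber at $P$ is the $G_P$-module $V_P$. Kawasaki's theorem \cite{Kawasaki} states that
\[
\chi(\mathscr F)=\int_X\operatorname{ch}(\mathscr F)\operatorname{td}(X)
+\sum_P\frac1{|G_P|}\sum_{1\neq g\in G_P}\frac{\operatorname{tr}(g\mid V_P)}{\det(1-g^{-1})},
\]
with orbifold characteristic classes. Apply this to the virtual bundle $\OOO-T+\wedge^2T$. Its Chern character is $c_2(T)$, so the integral is the orbifold Euler number $e(X)-\sum_P(1-1/|G_P|)$. The trace of $g$ on its fiber is $\det(1-g)=\det(g)\det(1-g^{-1})$. Hence the term at $P$ is
\[
\frac1{|G_P|}\sum_{g\ne1}\det g=
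\begin{cases}
1-1/|G_P|&\text{if }G_P\subset\operatorname{SL}_2(\CC),\\
-1/|G_P|&\text{otherwise.}
\end{cases}
\]
Adding these terms to the integral gives the formula.
\end{proof}

\begin{mtheorem}{\bf Corollary.}\label{cor-RR}
For a del Pezzo surface $X$ with quotient singularities,
\[
\rho(X)+2-\s(X)=h^1(T_X)+h^0(-K_X)+1-\dim\Aut(X).
\]
\end{mtheorem}

\begin{proof}
By Kawamata--Viehweg vanishing, $\OOO_X$ and $\OOO_X(-K_X)$ have no higher cohomology. It remains to recall why $H^2(T_X)=0$ (cf.\ \cite[Prop.~3.1]{HP}). By Serre duality this space is dual to the space of homomorphisms $\OOO_X(-K_X)\to(\Omega^1_X)^{\vee\vee}$. These vanish by the Bogomolov--Sommese theorem \cite[Th.~7.2]{GKKP}: on a projective log canonical variety, a $\QQ$-Cartier reflexive subsheaf of rank one in $(\Omega^1_X)^{\vee\vee}$ has Iitaka dimension at most $1$.
\end{proof}

\section{Group actions}\label{sec-group}

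In this section $X$ is a del Pezzo surface with quotient singularities.

\begin{mdefinition}{\bf Construction.}\label{constr}
Let $H=\Ga$ or $\CC^*$ act effectively on $X$. By the theorems of Rosenlicht and L\"uroth, $\CC(X)=\CC(x,z)$, where $x$ is invariant and $H$ acts on $z$ by translations or by scalings. Let $Y$ be the normalized graph of $x\colon X\dashrightarrow B=\PP^1$, with projections $\sigma\colon Y\to X$ and $h\colon Y\to B$. The generic fiber of $h$ is a projective line with coordinate $z$.

If $H=\Ga$, the only horizontal invariant curve is the section $S_\infty$ given by $z=\infty$. If $H=\CC^*$, there is one more, the section $S_0$ given by $z=0$. We call these the \emph{fixed sections}. A $\sigma$-exceptional curve is horizontal and invariant, so it is a fixed section.

Choose one component in every fiber of $h$. By Artin's criterion the remaining components can be contracted over $B$. This gives $\psi\colon Y\to Y'$, where $Y'$ is projective, has rational singularities, and $\rho(Y')=2$. We use the same letter for a curve on $Y$ and its image on $Y'$. If $F$ is a chosen component of multiplicity $m$ and $S$ is a section, then $S\cdot F=1/m$ on $Y'$. Therefore the point $S\cap F$ is singular on $Y'$ if $m\ge2$, and it is not of type $\A_1$ if $m\ge3$.

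For $H=\CC^*$ the sections $S_0$ and $S_\infty$ are disjoint on both $Y$ and $Y'$, because a linearized ample line bundle has different weights along them.

\begin{stheorem}{\bf Lemma.}\label{lem-section}
If $S$ is a fixed section with $S^2\le0$ on $Y'$, then $(K_{Y'}+S)\cdot S<0$.
\end{stheorem}

\begin{proof}
The divisor $L=\psi_*\sigma^*(-K_X)$ is nef and big. Since $X$ is klt, $L=-(K_{Y'}+aS+G)$, where $a<1$ and $G$ is disjoint from $S$. So
\[
(K_{Y'}+S)\cdot S=-L\cdot S+(1-a)S^2.
\]
Both terms are non-positive. By the Hodge index theorem they are not both zero.
\end{proof}
\end{mdefinition}

\begin{mtheorem}{\bf Proposition.}\label{prop-unip}
If $U\subset\Aut(X)$ is a unipotent algebraic subgroup, then $\dim U\le h^0(-K_X)$.
\end{mtheorem}

\begin{proof}
Assume that $U\neq1$ and apply \ref{constr} to a central subgroup $H\simeq\Ga$ of $U$. Then $U$ acts on $Y$ and on $B$. Put $v=\partial/\partial z$ and $S=S_\infty$. For a component $F$ of a fiber of $h$, let $m_F$ be its multiplicity and let $o_F\ge0$ be the order of vanishing of $v$ along $F$. Put
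\[
d_b=\min_{F\subset h^{-1}(b)}\lfloor o_F/m_F\rfloor,\qquad d=\sum_{b\in B}d_b .
\]
Call $F$ \emph{bad} if $m_F$ does not divide $o_F+1$; then $m_F\ge2$. Let $\Sigma\subset B$ be the finite set of points whose fibers have a bad component.

Let $U_0\subset U$ be the kernel of the action on $B$. A vector field in its Lie algebra kills $x$ and commutes with $v$, so it equals $\varphi(x)v$. It is regular on $Y$, which means that $\ord_b\varphi\ge-d_b$ for all $b$. Thus
\begin{equation}\label{eq-U0}
\dim U_0\le d+1.
\end{equation}

Let $\xi\neq0$ be a rational vector field on $B$. Since $v$ is vertical, $\xi\wedge v$ is a well defined rational section of $\OOO_Y(-K_Y)$. The horizontal part of its divisor is $2S$. Near a general point of $F\subset h^{-1}(b)$ the map $h$ has the form $(t,y)\mapsto t^{m_F}$, and $v$ is a unit times $t^{o_F}\partial/\partial y$. Hence
\begin{equation}\label{eq-ord}
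\ord_F(\xi\wedge v)=m_F\ord_b\xi+o_F+1-m_F.
\end{equation}
We always have $o_F\ge m_Fd_b$, and $o_F+1-m_F\ge m_Fd_b$ if $F$ is not bad. So $\xi\wedge v$ is regular provided that $\ord_b\xi\ge-d_b$ for $b\notin\Sigma$ and $\ord_b\xi\ge1-d_b$ for $b\in\Sigma$. As $\deg T_B=2$, we obtain
\begin{equation}\label{eq-h0}
h^0(-K_X)\ge h^0(-K_Y)\ge d+3-|\Sigma|.
\end{equation}

If $U\ne U_0$, then $U$ acts on $B$ by translations. In this case $|\Sigma|\le1$ and $\dim U=\dim U_0+1$, and the assertion follows from \eqref{eq-U0} and \eqref{eq-h0}. If $U=U_0$, it is enough to show that $|\Sigma|\le2$.

Suppose that $F_1,F_2,F_3$ are bad components in distinct fibers, and choose $Y'$ so that they are not contracted. By the Borel fixed point theorem, every effective divisor on $Y'$ is algebraically equivalent to an $H$-invariant one, and the latter is supported on $S$ and on fibers. So the effective cone of $Y'$ is spanned by $S$ and a fiber. In particular $S$ is not big, and $S^2\le0$. By Lemmas~\ref{lem-section} and~\ref{lem-adj}(i), one of the three singular points $S\cap F_i$ is of type $\A_1$. Let it be $Q=S\cap F_1$.

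Then $m_{F_1}=2$, and $F_1$ is not Cartier at $Q$ because $S\cdot F_1=1/2$. Take $\xi$ regular and non-zero at $h(F_1)$. By \eqref{eq-ord}, near $Q$ we have
\[
-K_{Y'}\sim 2S+(o_{F_1}-1)F_1.
\]
Both $K_{Y'}$ and $2S$ are Cartier at $Q$. Hence $o_{F_1}$ is odd, so $F_1$ is not bad. This is a contradiction.
\end{proof}

\begin{mtheorem}{\bf Corollary.}\label{cor-aut}
$\dim\Aut(X)\le h^0(-K_X)+1$.
\end{mtheorem}

\begin{proof}
Let $X$ be toric, and let $v_i$ be the primitive generators of the rays of its fan. Then $\dim\Aut(X)-2$ is the number of characters $u$ such that $\langle u,v_i\rangle=-1$ for one $i$ and $\langle u,v_j\rangle\ge0$ for $j\ne i$ \cite[\S4]{Cox}. These characters, together with $u=0$, give independent sections of $-K_X$.

Now let $X$ be non-toric. Then a maximal torus of $\Aut(X)$ has dimension at most $1$. By Proposition~\ref{prop-unip} it suffices to show that $\Aut^0(X)$ is solvable. Otherwise $\operatorname{SL}_2(\CC)$ acts non-trivially on the minimal resolution $\tilde X\not\simeq\PP^2$, and there is an equivariant birational morphism $\tilde X\to\FF_n$. The action on $\FF_n$ has no fixed point, since the tangent representation at such a point would be non-trivial and would preserve the direction of the fiber. Hence $\tilde X=\FF_n$ and $X$ is toric, a contradiction.
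\end{proof}

\begin{mtheorem}{\bf Lemma.}\label{lem-fixed}
Let $\CC^*$ act effectively on $X$. Then the curves of fixed points are disjoint, smooth and rational, and each contains at most two non-Du Val points.
\end{mtheorem}

\begin{proof}
Let $Q$ be a point of order $r$ on such a curve $C$. Lift the action, up to isogeny, to the local cover $\CC^2$ and linearize it. It becomes $(u,w)\mapsto(t^ku,w)$ with $k\ne0$. The group $G_Q$ commutes with it, so $G_Q$ is diagonal, and the invariant functions near $Q$ are functions of $w^r$. Thus $C$ is the image of a fixed section, and $\sigma$ is an isomorphism near this section. This proves the first assertion. It also shows that the fiber of $h$ through $Q$ has a component of multiplicity divisible by $r$.

If $C$ contains three non-Du Val points, we can therefore choose $Y'$ with three fibers of multiplicity at least $3$. By the Hodge index theorem, one of the disjoint sections $S_0,S_\infty\subset Y'$ has non-positive self-intersection. It passes through three singular points, none of type $\A_1$. This contradicts Lemmas~\ref{lem-section} and~\ref{lem-adj}(i).
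\end{proof}

\section{Non-quotient singularities}\label{sec-nonklt}

\begin{mdefinition}\label{setup}
Let $X$ be a del Pezzo surface with a singular point $P$ that is not a quotient singularity, that is, not klt. By the connectedness theorem \cite[17.4]{Utah}, $P$ is the only such point. Resolve $P$ as in \ref{twigs} and contract all the twigs. We get a morphism $f\colon Y\to X$ with connected reduced exceptional divisor $E$. The pair $(Y,E)$ is dlt, and the singular points of $Y$ on $E$ correspond to the twigs.

For every component $E_i$ of $E$ we have
\begin{equation}\label{eq-nef}
(K_Y+E)\cdot E_i\ge0.
\end{equation}
Indeed, otherwise $E_i$ is rational by \ref{adj}, and there are two possibilities. Either $E_i$ meets $E-E_i$ once and carries at most one twig, so that it would itself belong to a twig. Or $E=E_i$, so that $f^*K_X=K_Y+aE$ with $a<1$, and $P$ would be klt.

By the negativity lemma, $f^*K_X=K_Y+\Delta_0$ with $\Delta_0\ge E$. Add to $\Delta_0$ a small effective exceptional divisor whose negative is $f$-ample. We obtain a $\QQ$-divisor $\Delta$ with support $E$ and all coefficients greater than $1$, such that $-(K_Y+\Delta)$ is ample.
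\end{mdefinition}

\begin{mdefinition}\label{MMP}
Since $\Delta-E$ is effective and non-zero, it is positive on some extremal ray $R$. Then $(K_Y+E)\cdot R<0$, so $R$ can be contracted. Suppose that the contraction is birational, with exceptional curve $C$. As $(\Delta-E)\cdot C>0>C^2$, the curve $C$ meets a component of $E$ other than $C$. So the image of $E$ is a connected curve containing the image of $C$. The new pair is dlt, and the image of $-(K_Y+\Delta)$ is ample.

Hence the procedure can be repeated. It gives a morphism $g\colon(Y,E)\to(Z,E_Z)$, where either $\rho(Z)=1$ and $-(K_Z+E_Z)$ is ample, or $\rho(Z)=2$ and the last ray defines a fibration $Z\to B$ over a curve. We have
\begin{equation}\label{eq-G}
K_Y+E=g^*(K_Z+E_Z)+G,
\end{equation}
where $G$ is effective and its support is the exceptional locus of $g$.

Consider the number $\s(Y\setminus E)+\|E\|-\rho(Y)$. It does not change when a component of $E$ is contracted. By Lemma~\ref{lem-adj}(ii), it does not decrease at the other steps. By Lemma~\ref{lem-rho}, its initial value is $\s(X)-1-\rho(X)$. Therefore
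\begin{equation}\label{eq-count}
\s(X)-\rho(X)\le1+\s(Z\setminus E_Z)+\|E_Z\|-\rho(Z).
\end{equation}
\end{mdefinition}

\begin{mtheorem}{\bf Proposition.}\label{prop-rank1}
If $\rho(Z)=1$, then $\s(X)\le\rho(X)+2$.
\end{mtheorem}

\begin{proof}
By adjunction, each component of $E_Z$ is rational and meets the others in at most one point. So $\|E_Z\|\in\{1,2\}$ and $e(Z)-e(E_Z)=2-\|E_Z\|$. Theorem~\ref{BMY} gives $\frac23\s(Z\setminus E_Z)\le2-\|E_Z\|$. Since the right side is $0$ or $1$, we get $\s(Z\setminus E_Z)\le2-\|E_Z\|$. Now apply \eqref{eq-count}.
\end{proof}

\begin{mdefinition}\label{fibration}
Suppose that $Z\to B$ is a fibration. On its fibers $E_Z$ is positive and $K_Z+E_Z$ is negative. So $E_Z$ is the union of a section $S$ and $j\ge0$ fibers.

Let $F\not\subset E_Z$ be the support of a fiber of multiplicity $m$. Then $(K_Z+E_Z+F)\cdot F=-1/m$. By Lemma~\ref{lem-adj}(ii), $F\setminus E_Z$ contains at most one singular point of $Z$, and its order is at most $m$. Since $S\cdot F=1/m$, the order of the point $S\cap F$ is divisible by $m$. Let $k$ be the number of fibers containing a non-Du Val point outside $E_Z$. Each of them meets $S$ at a point of order at least $3$.
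\end{mdefinition}

\begin{mtheorem}{\bf Proposition.}\label{prop-fibr}
In the situation of \textup{\ref{fibration}} we have
\[
\s(X)-\rho(X)\le j+k\le\tw(P).
\]
\end{mtheorem}

\begin{proof}
The first inequality is \eqref{eq-count}. Let $b\in B$ be the image of one of the $j+k$ distinct fibers considered above. We show that the twigs lying over $b$ have total weight at least $1$. The only horizontal component of $E$ is the transform of $S$, which we also denote by $S$.

Suppose that $E$ has components over $b$. They are rational, and together with $S$ they form a tree. So one of them meets the rest of $E$ in exactly one point. By \eqref{eq-nef} it carries at least two twigs.

Otherwise the fiber over $b$ is one of the $k$ fibers. Then $\Diff_S(E_Z-S)$ has coefficient at least $2/3$ over $b$. Restricting \eqref{eq-G} to $S$, we see that the same holds for $\Diff_S(E-S)$. The corresponding point of $Y$ is not a node of $E$, so it comes from a twig of order at least $3$.
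\end{proof}

\section{T-singularities away from the boundary}

\begin{mtheorem}{\bf Proposition.}\label{prop-T}
Let $(Y,E)$ be a projective dlt surface, where $E\ne0$ is a chain of smooth rational curves. Assume that
\begin{enumerate}
\item[(a)] $-(K_Y+E)$ is nef, and positive on all curves not contained in $E$;
\item[(b)] $-(K_Y+\Delta)$ is ample for some $\Delta\ge0$ with $\Supp\Delta=E$;
\item[(c)] $|-K_Y-2E|\ne\varnothing$;
\item[(d)] the singular points of $Y$ on $E$ are of types $\frac1m(1,1)$, and the other ones are T-singularities.
\end{enumerate}
Then $Y\setminus E$ has only Du Val singularities.
\end{mtheorem}

\begin{mdefinition}\label{curve}
Tildes will denote strict transforms on the minimal resolution $\tilde Y$. Let $C\not\subset E$ be a curve that meets $E$ and satisfies $(K_Y+E+C)\cdot C<0$. By Lemma~\ref{lem-adj}(ii), it meets $E$ at one point, of type $\frac1m(1,1)$ with $m\ge1$. It contains at most one further singular point $Q$, and $\tilde C$ meets the chain over $Q$ once, at an end. Let $r/q$ be the continued fraction of this chain, read from that end. If there is no such $Q$, put $(r,q)=(1,0)$.

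Assume that $m\ge2$, let $A$ be the $(-m)$-curve over $C\cap E$, and put $l=\tilde C\cdot A$. The coefficient of $A$ in the log pullback of $K_Y+E+C$ is $1+(l-1)/m\ge1$. Hence $0>(K_Y+E+C)\cdot C\ge l-2$. So $l=1$ and
\begin{equation}\label{eq-C2}
C^2=\tilde C^2+\frac1m+\frac qr .
\end{equation}
\end{mdefinition}

\begin{proof}[Proof of Proposition \textup{\ref{prop-T}}]
We use induction on $\rho(Y)$. Let $\rho(Y)=1$, and suppose that $Q\notin E$ is a non-Du Val point. A divisor $D\in|-K_Y-2E|$ passes through $Q$. Write $D=C+D'$, where $C\ni Q$ is irreducible and $D'\geq0$. Since $K_Y+E+C\sim-E-D'$, we can apply \ref{curve} to $C$, and Lemma~\ref{lem-adj}(ii) gives
\[
(E+D')\cdot C\le1/r.
\]
As $K_Y+C$ is not Cartier at $Q$, the divisor $D'$ passes through $Q$. We have $E\cdot C\ge1/m$, and $C'\cdot C\ge1/r$ for every curve $C'\neq C$ through $Q$. It follows that $D'\ge C$ and
\[
0<C^2\le1/r-1/m.
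\]
In particular $m>r$. But \eqref{eq-C2} gives $C^2>1/r$ if $\tilde C^2\ge0$, and $C^2\le1/m-1/r<0$ if $\tilde C^2<0$. This is a contradiction.

Let $\rho(Y)\ge2$. Choose an extremal ray on which $\Delta$ is positive. By (b) it is $K_Y$-negative, so it has a contraction $\varphi$.

First let $C\not\subset E$ be a curve contracted by $\varphi$. If $\varphi$ is a fibration, assume also that $C$ contains a singular point of $Y$. Then $\tilde C$ is a $(-1)$-curve, \ref{curve} applies by (a), and
\[
0>(K_Y+E)\cdot C=-1+\tilde E\cdot\tilde C+\Bigl(1-\frac1m\Bigr)+\Bigl(1-\frac{q+1}r\Bigr).
\]
Hence $\tilde E\cdot\tilde C=0$ and $m\ge2$. Using also $C^2\le0$ and \eqref{eq-C2}, we obtain
\[
0<\frac1m-\Bigl(1-\frac{q+1}r\Bigr)\le\frac1r .
\]
If $Q$ is not Du Val, then $r=dn^2$ and $q=dna-1$ with $0<a<n$, and this reads
\[
0<\frac1m-\frac{n-a}n\le\frac1{dn^2}.
\]
The left inequality gives $m<n$. Then the middle term is at least $1/(mn)>1/n^2$, which is impossible. So $Q$ is of type $\A_{r-1}$ or is absent.

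If $\varphi$ is a fibration, this proves the proposition, because each point outside $E$ lies on a fiber not contained in $E$. If $\varphi$ is birational, then $r<m$. Contracting $\tilde C$ and the $r-1$ curves over $Q$ turns $A$ into a curve of self-intersection $r-m$. Thus $\varphi(C)$ is a point of type $\frac1{m-r}(1,1)$ on $\varphi(E)$.

It remains to treat the case where $\varphi$ is birational and contracts a component $C$ of $E$. Again $\tilde C$ is a $(-1)$-curve. Moreover $C$ meets $E-C$, and $(K_Y+E)\cdot C\le0$. If $C$ meets two components, it contains no singular point of $Y$, and it contracts to a node of $\varphi(E)$ at a smooth point. If $C$ meets one component, then it contains at most one singular point: two such points would both be of type $\A_1$, which gives $C^2=0$. If there is none, $\varphi(C)$ is smooth. If there is one, of type $\frac1m(1,1)$, then $\varphi(C)$ is of type $\frac1{m-1}(1,1)$.

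In each birational case the image of $(Y,E)$ is a dlt pair whose boundary is a chain, and (d) holds. Conditions (a)--(c) are preserved by pushing forward. The curve $C$ contains no non-Du Val point outside $E$, so the induction hypothesis finishes the proof.
\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Corollaries~\ref{cor-RR} and~\ref{cor-aut} give (i). Suppose that $X$ has no effective $\CC^*$-action. Then $\Aut^0(X)$ is unipotent. In the equality
\[
\rho(X)+1-\s(X)=h^1(T_X)+\bigl(h^0(-K_X)-\dim\Aut(X)\bigr)
\]
both terms on the right are non-negative, by Proposition~\ref{prop-unip}. This proves (iii), and shows that $\s(X)=\rho(X)+2$ forces a $\CC^*$-action.

Now take any effective $\CC^*$-action, with $a$ isolated fixed points and $c$ curves of fixed points. The Euler number of $X$ equals that of the fixed locus, so $\rho(X)+2=a+2c$. All singular points are fixed. By Lemma~\ref{lem-fixed} we have $\s(X)\le a+2c$, with equality exactly under the condition stated in (ii).
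\end{proof}

Recall that a projective surface $X$ is \emph{of Fano type} if $(X,\Theta)$ is klt and $-(K_X+\Theta)$ is ample for some boundary $\Theta$. This includes all klt surfaces with $-K_X$ nef and big.

\begin{mtheorem}{\bf Corollary.}\label{cor-FT}
Every surface $X$ of Fano type satisfies $\s(X)\le\rho(X)+2$.
\end{mtheorem}

\begin{proof}
The Mori cone of $X$ is polyhedral, its faces are contractible, and the images are of Fano type \cite[\S2]{PS}. By Theorem~\ref{main} we may assume that $-K_X$ is not ample. Then some extremal curve $C$ has $K_X\cdot C\ge0$, and $C^2<0$ because $-K_X$ is big. Let $X\to X'$ be its contraction. As $X'$ is klt, $(K_X+C)\cdot C<0$. By Lemma~\ref{lem-adj}(i), $C$ contains at most two non-Du Val points. If the image of $C$ is smooth or Du Val, then the contraction is crepant and $C$ contains none. Hence $\s(X)\le\s(X')+1$, and we conclude by induction on $\rho(X)$.
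\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main2}}]
We keep the notation of Section~\ref{sec-nonklt}. Propositions~\ref{prop-rank1} and~\ref{prop-fibr} give (i). From now on $X$ is log canonical, so $K_Y+E=f^*K_X$.

(ii) Let $\s(X)>\rho(X)+2$. Then we are in the situation of \ref{fibration}, and $P$ is of type $(3,3,3)$ by \ref{lc}. Hence $E=S$, $j=0$ and $k=3$. By adjunction, $(K_Z+S)\cdot S\ge0=(K_Y+S)\cdot S$, so $G\cdot S\le 0$ in \eqref{eq-G}. But the first curve contracted by $g$ would meet $S$. Therefore $Y=Z$.

By \ref{fibration}, three fibers have multiplicity $3$ and contain a point $\frac13(1,1)$ outside $S$, and the other fibers are smooth. On the minimal resolution, each of the three fibers consists of a $(-3)$-curve, a $(-1)$-curve and a twig of order $3$. The only such degenerate fiber is the chain with self-intersections $-2,-2,-1,-3$. The section $S$ meets the reduced $(-2)$-curve. Thus $X\simeq X_{3,n}$, where $n\ge3$ because $S^2=2-n<0$ on $Y$.

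(iii) First let $P$ be of type \ref{lc}(a), so that $E$ is Cartier. Let $C\not\subset E$ be a curve with $C^2<0$ that meets $E$. Then $E\cdot C\ge1$ and $K_Y\cdot C\ge-1$, so $(K_Y+E)\cdot C\ge0$. Also $K_Y+E$ is trivial on the components of $E$. Hence \ref{MMP} has no birational step, and $Y=Z$ is a fibration. By Proposition~\ref{prop-fibr} we have $k=0$, that is, $\s(X)=1$.

In the other cases we apply Proposition~\ref{prop-T}. Conditions (a) and (b) hold by \ref{setup}, and (d) holds by \ref{lc}. A general fiber of the smoothing is a smooth del Pezzo surface, so by semicontinuity there is a divisor $D\in|-K_X|$. It passes through $P$, where $K_X$ is not Cartier. Then $E+f^*D$ is an integral member of $|-K_Y|$ whose coefficients along $E$ exceed $1$. This gives (c). Hence $P$ is the only non-Du Val point of $X$.
\end{proof}

\section{Examples}\label{sec-ex}

\begin{mdefinition}{\bf Example.}
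Take a convex lattice polygon with $\rho+2$ primitive vertices, close to a very large regular polygon centered at the origin. No edge is at lattice distance $1$ from the origin. So the cones over the edges define a toric del Pezzo surface with Picard number $\rho$ and $\s=\rho+2$.
\end{mdefinition}

\begin{mdefinition}\label{ruled}
The next three examples use a standard construction. Blow up $\FF_n$ away from its negative section $S$ so as to create degenerate fibers of the following types:
\[
\begin{array}{ll}
(\alpha)\quad 2\lin1\lin2, &(\gamma)\quad 2\lin2\lin2\ \text{ with the branch }\lin1,\\[4pt]
(\beta)\quad 2\lin2\lin1\lin3,\qquad &(\delta)\quad 2\lin3\lin2\ \text{ with the branch }\lin2\lin1\lin3.
\end{array}
\]
The numbers are the negatives of the self-intersections, the branches are attached to the middle curves, and $S$ meets the leftmost curves. Contract $S$ and all components of these fibers except the $(-1)$-curves. In the cases below this gives a projective surface $X$ with rational singularities and $\rho(X)=1$. If $-a$ is the discrepancy of $S$, then $-K_X$ has degree $2-a$ on the image of a general fiber. So $X$ is del Pezzo whenever $a<2$.
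\end{mdefinition}

\begin{mdefinition}{\bf Example.}
Take fibers $(\alpha),(\beta),(\beta)$ and $n\ge3$. Then $X$ has two points $\frac13(1,1)$ and a non-Du Val quotient singularity of tetrahedral type. So $\s(X)=\rho(X)+2$, and $X$ is not toric.
\end{mdefinition}

\begin{mdefinition}{\bf Example.}
Take fibers $(\gamma),(\delta)$ and $n\ge2$. Then $X$ has one point $\frac13(1,1)$ and a non-Du Val quotient singularity of dihedral type, so $\s(X)=\rho(X)+1$. The middle curve of each of the two fibers meets three negative curves, so a $\CC^*$-action would fix both middle curves pointwise. They would then be the source and the sink. This is impossible, since they have the same image in $X$. So $X$ has no effective $\CC^*$-action, although $h^0(-K_X)$ tends to infinity with $n$.
\end{mdefinition}

\begin{mdefinition}{\bf Example.}\label{ex-cones}
Take $k\ge3$ fibers of type $(\beta)$ and $n\ge2k-3$, and call the resulting surface $X_{k,n}$. Here
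\[
a=1+\frac{2k-6}{3n-2k}<2 .
\]
The surface has $k$ points $\frac13(1,1)$ and a non-quotient point $P$ with $\tw(P)=k$. So equality holds in Theorem~\ref{main2}(i). For $k=3$ the surface is log canonical.
\end{mdefinition}

\begin{mdefinition}{\bf Example.}\label{ex-deg}
The surface $W=\PP(4,25,841)$ is a $\QQ$-Gorenstein degeneration of $\PP^2$ with three non-Du Val points \cite{HP}. By the Chinese remainder theorem there is a weighted homogeneous polynomial $\phi=x^py+y^qz+z^rx$ of some degree $N>870$. We degenerate $W$ in the usual way to the cone over the curve $\phi=0$:
\[
X_t=\{\phi=tw\}\subset\PP(4,25,841,N).
\]
This is a $\QQ$-Gorenstein family, and $X_t\simeq W$ for $t\ne0$. Such families form an algebraic stack \cite{AH}, so $X_0$ is also a $\QQ$-Gorenstein degeneration of $\PP^2$. It is a del Pezzo surface with $\rho=1$. Its singular points are the three singularities of $W$ and the vertex, which is not log canonical. Thus $\s(X_0)=\rho(X_0)+3$.
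\end{mdefinition}

\end{document}
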